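\documentclass[article,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Random walk on $\bm p$-adics with random barriers:\\
exact relaxation laws and their breakdown at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study relaxation on $p$-adic balls when every pair of states has its own random barrier, so that the generator is no longer a Parisi matrix. Under a moment condition, and for an arbitrary summable sequence of mean rates, the return probability divided by that of the averaged walk tends to one. In particular the power law and the Kohlrausch law hold in almost every sample with their exact prefactors. For exponentially distributed barrier fluctuations the moment condition fails at a temperature $T_g$. For linear barriers we find the order of the return probability throughout the range $T\le T_g$ in which the walk exists. There are two new power laws, separated by a line with a logarithmic correction, and one of them is not self-averaging.
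\end{abstract}

\keywords{Spin glass, relaxation, $p$-adic, Markov processes, random conductances}
\maketitle

\section{Introduction}

Slow relaxation in glasses is often modelled by activated hopping between states arranged in a tree. Ogielski and Stein \cite{OS} solved such a model, and Lukierska-Walasek and Topolski \cite{LT} obtained it from the $p$-adic process of Albeverio and Karwowski \cite{AK}. Let $\Delta_k$ be the barrier at level $k$ of the binary tree. At temperature $T$, the return probability found in \cite{OS,LT} decays as $t^{-T\ln2/\Delta}$ when $\Delta_k=\Delta k$. When $\Delta_k=\Delta\ln k$ it follows a Kohlrausch law with exponent $T/\Delta$.

These results have been extended in two directions:
\begin{description}
\item[(i)] Sharper analysis of rates that depend only on the distance \cite{ABKO,BGPW}. Stretched exponential decay is treated in \cite{BBP}, and the log-periodic amplitude of the power law is determined in \cite{BCW}.
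\item[(ii)] Rates that are random but constant on the blocks of the Parisi matrix \cite{KOA,ABN,BK}. The eigenvectors are then those of the ordered model.
\end{description}
Both rely on explicit diagonalization, which is lost once the entries inside a block differ. For such rates there are criteria for power-law heat kernel bounds up to constants \cite{BGHH}, and spectral limit theorems for dense random graphs with finitely many levels \cite{ML}. For long-range random conductances on ${\bf Z}^d$ and similar graphs, power-law bounds and local limit theorems are known under moment conditions \cite{CKW1,CKW2}. As far as we know, these works cover neither the Kohlrausch law with independent entries nor weights of infinite mean.

Our aim is to find the relaxation laws when all the entries are independent. We first show that, under a moment condition, disorder does not change the asymptotics of the return probability even by a constant factor. No regularity of the barrier sequence is needed for this. In the Kohlrausch regime the statement is delicate, since a fixed relative error in the rates would change the answer by a factor $\exp(ct^{T/\Delta})$.

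We then give the barrier fluctuations an exponential tail of scale $T_g$, as is done for energies in trap models \cite{Bou}. Below $T_g$ a few exceptionally low barriers carry the current, and the exponent of \cite{OS,LT} is replaced by the new exponents in Eq.~(\ref{nu}). One of these agrees with the exponent of one-dimensional long-range percolation \cite{CS,CCK}. In the rest of the low-temperature region, averaging the rates gives a wrong answer.

The paper is arranged as follows. Section II constructs the walk and compares it with the averaged walk (Theorem~\ref{T1}). Section III specifies the barriers and derives the laws above $T_g$ (Theorem~\ref{T2}) and at and below $T_g$ (Theorem~\ref{T3}). Section IV contains final comments.

\section{Construction of the Markov process with random rates}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model, but not on time or level. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

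\subsection{$\bm p$-adic balls}

The states are the unit balls of ${\bf Q}_p$, that is, the elements of ${\bf Q}_p/{\bf Z}_p$. A pair of distinct states has {\em level} $k\ge1$ if $|x-y|_p=p^k$. Each state forms a pair of level $k$ with
\[
N_k=(p-1)p^{k-1}
\]
others. A ball of radius $p^k$, or {\em $k$-ball}, has $p^k$ states. For $k\ge1$ it splits into $p$ balls of radius $p^{k-1}$, its {\em children}. Let $B_k$ be the $k$-ball containing $0$. Multiplication by $p^M$ identifies $B_M$ with the $p^M$ balls covering ${\bf Z}_p$, which form the state space of \cite{LT} before the limit $M\to\infty$.

Each unordered pair carries a rate $q_{xy}=q_{yx}\ge0$. The rates are independent, and those of level $k$ have the law of a random variable $q_k$. The symbols $\Pp$ and $\E$ refer to this disorder, whose law is invariant under isometries. We assume
\begin{equation}\label{sum}
\bar\epsilon_k=\E q_k>0,\qquad \bar a_k=N_k\bar\epsilon_k,\qquad \sum_k\bar a_k<\infty .
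\end{equation}

For a ball $B$ put $(L_Bf)(x)=\sum_{y\in B}q_{xy}(f(x)-f(y))$, $x\in B$. For a $k$-ball $B$, let $\Lambda_B$ be the part of $L_B$ formed by the pairs of level exactly $k$. Let $J_B$ be the same operator with unit rates. The functions on $B$ split into three eigenspaces of $J_B$:
\begin{description}
\item[(i)] the constants, with eigenvalue $0$;
\item[(ii)] the space ${\cal H}_B$ of functions that are constant on each child and have zero sum, with dimension $p-1$ and eigenvalue $p^k$;
\item[(iii)] the functions with zero sum on each child, with eigenvalue $N_k$.
\end{description}
Hence, for any numbers $v_B$, the operator $\sum_{B\subset B_M}v_BJ_B$ is diagonal in the spaces ${\cal H}_B$. For a $k$-ball $B$ its eigenvalue on ${\cal H}_B$ is
\begin{equation}\label{eig}
p^kv_B+\sum_{j=k+1}^MN_jv_{B^{(j)}},
\end{equation}
where $B^{(j)}$ is the $j$-ball containing $B$. This is the known block-constant spectrum \cite{KOA}.

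\subsection{Random walk on $\bm p$-adic balls}

By (\ref{sum}), the total rate $q_*=\sum_yq_{0y}$ has finite mean. Let $P_t(x,y)$ be the transition probabilities of the minimal chain with rates $q_{xy}$, and put $P(t)=P_t(0,0)$. By symmetry of the rates $P(t)$ is nonincreasing. Let $\sigma_K$ be the exit time from $B_K$, and let ${\sf E}_x$ denote expectation over the walk started at $x$. For $w>0$ define
\[
h_K(w)={\sf E}_0e^{-w\sigma_K},\qquad \Gamma_K(w)=1/(w+L_{B_K})^{-1}(0,0).
\]

\begin{lemma}\label{L1}
For $K\ge0$ and $w>0$, with $q_j$ independent of $\Gamma_K(w)$,
\begin{equation}\label{escape}
\E h_K(w)\le\frac1w\sum_{j>K}N_j\,\E\min\{q_j,\Gamma_K(w)\}.
\end{equation}
\end{lemma}

\pf Put $B=B_K$, $V(x)=\sum_{y\notin B}q_{xy}$ and $h(x)={\sf E}_xe^{-w\sigma_K}$. Then $(w+L_B+V)h=V$. So $h$ is the minimizer in the following formula, and substituting it gives the value of the minimum:
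\begin{equation}\label{var}
w\sum_{x\in B}h(x)=\min_g\Big\{(g,(w+L_B)g)+\sum_{x\in B}V(x)(1-g(x))^2\Big\}.
\end{equation}
Let $g_x$ minimize $(g,(w+L_B)g)$ subject to $g(x)=1$. Then $0\le g_x\le1$, and the minimum is $\Gamma(x)=1/(w+L_B)^{-1}(x,x)$.

Insert in (\ref{var}) the pointwise maximum of the $g_x$ over those $x$ with $V(x)>\Gamma(x)$, or $g=0$ if there are none. The quadratic form of a maximum is at most the sum of the forms. Therefore
\[
w\sum_xh(x)\le\sum_x\min\{V(x),\Gamma(x)\}.
\]
Average this, and use translation invariance and the subadditivity of $\min\{\cdot,\Gamma\}$. The rates leaving $B$ are independent of $L_B$, so (\ref{escape}) follows. \eop

The right side of (\ref{escape}) is at most $w^{-1}\sum_{j>K}\bar a_j$. Thus $\sigma_K\to\infty$ and the walk does not explode. Until time $\sigma_M$ it agrees with the walk generated by $-L_{B_M}$. Hence $e^{-tL_{B_M}}(0,\cdot)\to P_t(0,\cdot)$ in $\ell^1$, almost surely, and
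\begin{equation}\label{trace}
\E P(t)=\lim_{M\to\infty}p^{-M}\E\Tr e^{-tL_{B_M}}\le p^{-K}\E\Tr e^{-tL_{B_K}} .
\end{equation}
The inequality holds because lowering rates lowers every eigenvalue; here we delete the levels above $K$. For the same reason, lowering rates can only increase $\E P(t)$.

For lower bounds, suppose that $h_K(1/t)\le1/4$. The walk then leaves $B_K$ by time $t/2$ with probability at most $e^{1/2}/4<1/2$. Since $P(t)=\sum_yP_{t/2}(0,y)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{low}
h_K(1/t)\le\tfrac14\quad\Longrightarrow\quad P(t)\ge\tfrac14p^{-K}.
\end{equation}

\subsection{Comparison with the averaged walk}

Bars will denote quantities for the walk with the deterministic rates $\bar\epsilon_k$. From (\ref{eig}) and (\ref{trace}) we recover the formula of \cite{OS,LT}:
\begin{equation}\label{hom}
\bar P(t)=(p-1)\sum_{k\ge1}p^{-k}e^{-t\lambda_k},\qquad
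\lambda_k=\frac{\bar a_k}{p-1}+\sum_{j\ge k}\bar a_j .
\end{equation}
Our moment condition is that, for some $\kappa>0$ and $0\le\theta<1$,
\begin{equation}\label{mom}
\E(q_k/\bar\epsilon_k)^{1+\kappa}\le Cp^{\kappa\theta k}.
\end{equation}
It allows strong dilution. For example, $q_k$ may vanish except with probability $p^{-\theta k}$. For large $t$ put
\[
n(t)=\max\{j:\ t\bar a_j>j^2\}.
\]
By (\ref{sum}), this is finite and tends to infinity.

\begin{theorem}\label{T1}
Assume (\ref{sum}) and (\ref{mom}). For large $t$,
\begin{equation}\label{llt}
\sup_y\E\,|P_t(0,y)-\bar P_t(0,y)|\le Ce^{-cn(t)}\bar P(t).
\end{equation}
In particular $P(t)/\bar P(t)\to1$ in $L^1(\Pp)$. If also $\sum_{j\ge k}\bar a_j\le Ck^C\bar a_k$ for all $k$, then $P(t)/\bar P(t)\to1$ almost surely.
\end{theorem}

We first compare each $\Lambda_B$ with its mean. For a $k$-ball $B$, let $W_B\ge0$ be the largest number such that $\Lambda_B\ge W_B\bar\epsilon_kJ_B$. These variables are independent. Put $\varphi_k(u)=\E e^{-uW_B}$.

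\begin{lemma}\label{L2}
Under (\ref{mom}), $\varphi_k(u)\le(1+Ce^{-ck})e^{-u}$ for $0\le u\le2k^2$.
\end{lemma}

\pf We use the matrix Chernoff bound \cite{Tropp}, as in spectral sparsification \cite{SS}. It states that, if independent positive semidefinite $d\times d$ matrices have norms at most $R$ and their sum has mean $I$, then the smallest eigenvalue of the sum is below $1-\delta$ with probability at most $d\,e^{-\delta^2/(2R)}$.

Small $k$ are absorbed in $C$. Fix $\theta'\in(\theta,1)$, and lower the rates to $q_k'=\min\{q_k,\bar\epsilon_kp^{\theta'k}\}$. By (\ref{mom}),
\[
\E q_k'\ge\bar\epsilon_k\big(1-Cp^{-\kappa(\theta'-\theta)k}\big)\ge\bar\epsilon_k/2
\]
for large $k$. On functions with zero sum, $J_B^{-1/2}\Lambda_B'J_B^{-1/2}/\E q'_k$ has mean $I$ and is a sum of independent terms, one for each pair. Each term has norm at most $4p^{\theta'k}/N_k\le8p^{-(1-\theta')k}$.

Take $\delta=p^{-(1-\theta')k/4}$. Then $W_B\ge1-Ce^{-ck}$ except with probability $p^k\exp(-p^{(1-\theta')k/2}/16)$. On the exceptional event we bound $e^{u(1-W_B)}$ by $e^{2k^2}$, and elsewhere by $\exp(Ck^2e^{-ck})$. \eop

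\noindent{\em Proof of Theorem~\ref{T1}.}
{\em Step 1: the mean.} Put $u_j=t\bar a_j$ and $n=n(t)$. The operator $L_{B_M}$ dominates the block-constant operator with $v_B=W_B\bar\epsilon_k$ on $k$-balls. By (\ref{eig}), (\ref{trace}) and independence,
\begin{equation}\label{prod}
\E P(t)\le(p-1)\sum_{k\ge1}p^{-k}\,\varphi_k\Big(\frac{pu_k}{p-1}\Big)\prod_{j>k}\varphi_j(u_j).
\end{equation}
For $j>n$ we have $u_j\le j^2$. By Lemma~\ref{L2}, the terms with $k>n$ contribute at most $(1+Ce^{-cn})\bar P(t)$.

Each term with $k\le n$ contains a factor at most $\varphi_n(n^2)\le Ce^{-n^2}$. Together these terms contribute at most $Ce^{-n^2-S}$, where $S=\sum_{j>n}u_j$. On the other hand,
\[
t\lambda_{n+1}+t\lambda_{n+2}=2S-u_{n+1}+\frac{u_{n+1}+u_{n+2}}{p-1}\le2S+(n+2)^2 .
\]
One of the corresponding two terms of (\ref{hom}) therefore gives $\bar P(t)\ge p^{-n-2}e^{-S-(n+2)^2/2}$. Consequently
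\begin{equation}\label{mean}
\E P(t)\le(1+Ce^{-cn})\bar P(t).
\end{equation}

{\em Step 2: the mean controls the fluctuations.} We follow the usual proof of Klein's trace inequality \cite{Carlen}. For real $a,b$,
\[
e^{-a}-e^{-b}+e^{-b}(a-b)\ge(e^{-a/2}-e^{-b/2})^2 ,
\]
since this rearranges to $e^{-(a-b)/2}\ge1-(a-b)/2$. Let $L=L_{B_M}$ and $\bar L=\E L$. Take for $a$ and $b$ eigenvalues of $tL$ and $t\bar L$, multiply by the squared overlap of the eigenvectors, and sum over both orthonormal bases. The result is
\[
\Tr e^{-tL}-\Tr e^{-t\bar L}+t\Tr\big[e^{-t\bar L}(L-\bar L)\big]\ge\Tr\big(e^{-tL/2}-e^{-t\bar L/2}\big)^2 .
\]
The third term on the left has mean zero. Average, divide by $p^M$ and let $M\to\infty$. With $f_y=P_{t/2}(y,\cdot)$ and $|\cdot|$ the $\ell^2$ norm, translation invariance gives, for every $y$,
\[
\E|f_y-\bar f_y|^2\le\E P(t)-\bar P(t)\le Ce^{-cn}\bar P(t).
\]
Now $P_t(0,y)=(f_0,f_y)$, $|\bar f_y|^2=\bar P(t)$ and $\E|f_y|^2\le C\bar P(t)$. The Cauchy--Schwarz inequality proves (\ref{llt}).

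{\em Step 3: almost sure convergence.} The extra hypothesis gives $t\lambda_{n+1}\le Cn^C$, and hence $-\ln\bar P(t)\le Cn(t)^C$. Define $t_i$ by $\bar P(t_i)=e^{-\sqrt i}$. Then $n(t_i)\ge ci^{c}$, so the relative errors in (\ref{llt}) are summable along $t_i$. Thus $P(t_i)/\bar P(t_i)\to1$ almost surely. Both functions are monotone and $\bar P(t_{i+1})/\bar P(t_i)\to1$, so the limit holds along all $t$. \eop

\section{Thermal hopping over random barriers}

In \cite{LT} the total rate of jumps of level $k$ is $e^{-\Delta_k/T}$. We lower the barrier of each pair by $\eta_{xy}$, where these variables are independent and identically distributed. No rate is allowed to exceed the attempt frequency $1$. For a pair of level $k$,
\begin{equation}\label{model}
q_{xy}=\min\{1,\epsilon_k\omega_{xy}\},\qquad
\epsilon_k=e^{-\Delta_k/T}/N_k,\qquad \omega_{xy}=e^{\eta_{xy}/T}.
\end{equation}
The choice $\eta=0$ is the model of \cite{OS,LT}. Since the rates are bounded, the series in (\ref{sum}) must converge for $q_*$ to be finite. For linear barriers we write
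\[
\alpha=\frac{\Delta}{T\ln p},\qquad\mbox{so that}\quad\epsilon_k\asymp p^{-(1+\alpha)k}.
\]
Our main example is an exponential $\eta$ with mean $T_g$. Then $\Pp(\omega>u)=u^{-T/T_g}$ for $u\ge1$.

\subsection{The two laws above $\bm{T_g}$}

\begin{theorem}\label{T2}
Suppose that $\E\omega^{1+\kappa}<\infty$ for some $\kappa>0$, and put $m=\E\omega$. The following hold almost surely as $t\to\infty$.
\begin{description}
\item[(i)] If $\Delta_k=\Delta k$ and $\lambda_*=\frac1{p-1}+\frac1{1-p^{-\alpha}}$, then
\begin{equation}\label{power}
P(t)\sim(p-1)\sum_{k\in{\bf Z}}p^{-k}\exp(-m\lambda_*t\,p^{-\alpha k}).
\end{equation}
The right side is $t^{-1/\alpha}$ times a positive periodic function of $\ln t$.
\item[(ii)] If $\Delta_k=\Delta\ln k$ and $\gamma=\Delta/T>1$, put $k_t=(mt/\ln p)^{1/\gamma}$ and $b=\frac12+\frac1{p-1}$. Then
\begin{equation}\label{kww}
P(t)\sim\frac{p-1}{p^{\,b}}\sqrt{\frac{2\pi k_t}{\gamma\ln p}}\;
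\exp\Big(-\frac{\gamma\ln p}{\gamma-1}\,k_t\Big).
\end{equation}
\end{description}
\end{theorem}

\pf We have $q_k/\bar\epsilon_k\le\omega/\E\min\{\omega,1\}$, so (\ref{mom}) holds with $\theta=0$. Also $\bar a_k=me^{-\Delta_k/T}(1+O(p^{-\kappa k}))$. Both barrier sequences satisfy the last hypothesis of Theorem~\ref{T1}. It remains to evaluate (\ref{hom}).

In case (i), $\lambda_k\sim m\lambda_*p^{-\alpha k}$. Any finite set of terms of (\ref{hom}) is exponentially small in $t$, and so is the part $k\le0$ of (\ref{power}). The series in (\ref{power}) is the one studied in \cite{BCW}. It is continuous, and it is divided by $p$ when $t$ is multiplied by $p^\alpha$. Replacing $t$ by $(1\pm\delta)t$ therefore changes it by a factor that tends to $1$ with $\delta$, uniformly in $t$. This proves (i).

In case (ii), the Euler--Maclaurin formula gives
\[
\lambda_k=m\Big(\frac{k^{1-\gamma}}{\gamma-1}+bk^{-\gamma}+O(k^{-\gamma-1})\Big).
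\]
The convex function $\Phi(k)=k\ln p+mtk^{1-\gamma}/(\gamma-1)$ has its minimum at $k_t$, with
\[
\Phi(k_t)=\frac{\gamma k_t\ln p}{\gamma-1},\qquad\Phi''(k_t)=\frac{\gamma\ln p}{k_t}.
\]
In the window $|k-k_t|\le k_t^{3/5}$ we have $\Phi'''=O(k_t^{-2})$. Uniformly there,
\[
k\ln p+t\lambda_k=\Phi(k_t)+\tfrac12\Phi''(k_t)(k-k_t)^2+b\ln p+o(1).
\]
The Gaussian sum over the window gives (\ref{kww}). Outside the window, convexity gives $\Phi(k)-\Phi(k_t)\ge ck_t^{-2/5}|k-k_t|$. Moreover $k\ln p+t\lambda_k\ge\Phi(k)$ for all but finitely many $k$, and the exceptional terms are $O(e^{-ct})$. So the rest of the sum is negligible. \eop

\subsection{Relaxation at and below $\bm{T_g}$}

From now on $\Delta_k=\Delta k$, and
\begin{equation}\label{tail}
\omega\ge1,\qquad\Pp(\omega>u)\asymp u^{-\mu}\quad(u\ge1),\qquad0<\mu\le1 .
\end{equation}
In the main example $\mu=T/T_g$. Put $s=\mu(1+\alpha)$, so that $\epsilon_k^\mu\asymp p^{-sk}$. For $\mu<1$, integrating the tail gives
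\begin{equation}\label{trunc}
\E\min\{q_k,y\}\le Cp^{-sk}y^{1-\mu}\quad(y>0),\qquad\bar a_k\asymp p^{-(s-1)k}.
\end{equation}
For $\mu=1$ we have $\bar a_k\asymp kp^{-\alpha k}$. Thus the walk exists exactly when $s>1$. Define
\begin{equation}\label{F}
F(t)=\begin{cases}
(t\ln t)^{-1/\alpha},&\mu=1,\\
t^{-1/(s-1)},&\mu<1,\quad1<s<2,\\
t^{-1}(\ln t)^{1/\mu-1},&\mu<1,\quad s=2,\\
t^{-\mu/(s-2+\mu)},&\mu<1,\quad s>2 .
\end{cases}
\end{equation}

\begin{theorem}\label{T3}
Assume (\ref{tail}) and $s>1$. For $t\ge2$ and $0<u<1$,
\begin{equation}\label{two}
\E P(t)\le CF(t),\qquad\Pp\big(P(t)<uF(t)\big)\le Cu^c .
\end{equation}
Hence $\E P(t)\asymp F(t)$, and $P(t)/F(t)$ is tight in $(0,\infty)$. Almost surely, $P(t)/F(t)$ lies between $(\ln t)^{-C}$ and $(\ln t)^C$ for all large $t$.

If $\mu<1$ and $s>2$, then for every $U>0$,
\begin{equation}\label{nsa}
\liminf_{t\to\infty}\Pp\big(P(t)>UF(t)\big)>0 .
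\end{equation}
In that case no deterministic function $f$ satisfies $P(t)/f(t)\to1$ in probability.
\end{theorem}

The almost sure bounds follow from (\ref{two}) by the Borel--Cantelli lemma at the times $2^k$ and monotonicity. A function $f$ as in the last sentence would be $O(F)$ by (\ref{two}), which contradicts (\ref{nsa}). So we need only prove (\ref{two}) and (\ref{nsa}).

\subsection{The upper bound}

For $\mu=1$, lower the rates to $q'_k=\min\{q_k,\epsilon_kp^{k/2}\}$. Their means are still of order $k\epsilon_k$, and they satisfy (\ref{mom}) with $\kappa=1$ and $\theta=1/2$. By monotonicity and (\ref{mean}),
\[
\E P(t)\le C\sum_kp^{-k}\exp(-ctkp^{-\alpha k})\le C(t\ln t)^{-1/\alpha}.
\]

For $\mu<1$ we regard the rates as conductances. If $g$ has zero sum on a ball $B$, put ${\cal R}_B(g)=(g,L_B^{-1}g)$. By Thomson's principle \cite{LP}, this is the least energy $\sum I_{xy}^2/q_{xy}$ of a current $I$ in $B$ with sources $g$.

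Let $\pi_B$ be the uniform probability on $B$. Fix an integer $r\ge1$, and write $\|X\|_r=(\E|X|^r)^{1/r}$. For a $k$-ball $B$, a state $x\in B$ and a child $A$ of $B$, define
\[
\rho_k=\|{\cal R}_B(\one_x-\pi_B)\|_r,\qquad d_k=\|{\cal R}_B(\pi_A-\pi_B)\|_r,\qquad\rho_0=0 .
\]
These are finite because $\omega\ge1$. By symmetry they depend only on $k$. The next lemma is a rigorous one-sided form of an effective medium step \cite{Kirk}.

\begin{lemma}\label{L3}
There is $C_r\ge1$ such that, for every power $n$ of $p$ with $1\le n\le p^{2k-2}$,
\[
\rho_k\le\rho_{k-1}+H,\qquad d_k\le H,\qquad
H=\frac{C_r}{n}\Big[\rho_{k-1}+1+\big(np^{(s-2)k}\big)^{1/\mu}\Big].
\]
\end{lemma}

\pf Let $A_0,\dots,A_{p-1}$ be the children of $B$, with $x\in A_0$. For each $i\ge1$, divide the pairs $A_0\times A_i$ into $n$ fixed groups of equal size $N=p^{2k-2}/n$. In group $l$ select the pair $(x_{il},y_{il})$ with the largest rate $\hat q_{il}$, breaking ties uniformly at random. The selected pairs are uniform in their groups. They are independent of each other and of the rates inside the children.

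By (\ref{tail}), the largest of $N$ copies of $\omega$ is below $vN^{1/\mu}$ with probability at most $\exp(-cv^{-\mu})$. Hence
\begin{equation}\label{best}
\|1/\hat q_{il}\|_r\le1+C\epsilon_k^{-1}N^{-1/\mu}\le1+C\big(np^{(s-2)k}\big)^{1/\mu}.
\end{equation}
Send the current $1/(pn)$ along each selected pair. To obtain a current with sources $\one_x-\pi_B$, it remains to route inside $A_0$ and $A_i$ the sources
\[
g_0=\one_x-\pi_{A_0}-\frac1{pn}\sum_{i,l}(\one_{x_{il}}-\E\one_{x_{il}}),\qquad
g_i=\frac1{pn}\sum_l(\one_{y_{il}}-\E\one_{y_{il}}).
\]
Here we used $\sum_l\E\one_{x_{il}}=n\pi_{A_0}$ and $\sum_l\E\one_{y_{il}}=n\pi_{A_i}$. Thus
\begin{equation}\label{flow}
{\cal R}_B(\one_x-\pi_B)\le\sum_{i=0}^{p-1}\big|L_{A_i}^{-1/2}g_i\big|^2+\frac1{(pn)^2}\sum_{i,l}\frac1{\hat q_{il}} .
\end{equation}

For random vectors with $\E[Y|X]=0$ there is the standard inequality (see \cite{Rio} for the scalar case)
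\begin{equation}\label{smooth}
\|X+Y\|_{2r}^2\le\|X\|_{2r}^2+(2r-1)\|Y\|_{2r}^2 .
\end{equation}
Indeed, for $X\not\equiv0$ the function $v\mapsto\|X+vY\|_{2r}^2$ has derivative zero at $v=0$. By H\"older's inequality its second derivative is at most $2(2r-1)\|Y\|_{2r}^2$.

Reveal first the rates inside the children, and then the selected pairs one at a time. The vectors $L_{A_0}^{-1/2}(\one_{x_{il}}-\E\one_{x_{il}})$ are then martingale differences. Each is obtained by conditionally centring $L_{A_0}^{-1/2}(\one_{x_{il}}-\pi_{A_0})$, whose $L^{2r}$ norm is $\rho_{k-1}^{1/2}$. So each has norm at most $2\rho_{k-1}^{1/2}$. The same argument applies in $A_i$. Iterating (\ref{smooth}) gives
\[
\|L_{A_0}^{-1/2}g_0\|_{2r}^2\le\rho_{k-1}+\frac{8r}{n}\rho_{k-1},\qquad
\sum_{i\ge1}\|L_{A_i}^{-1/2}g_i\|_{2r}^2\le\frac{8r}{n}\rho_{k-1}.
\]
Together with (\ref{best}) and (\ref{flow}), this bounds $\rho_k$. Omitting $\one_x-\pi_{A_0}$ from $g_0$ gives a current with sources $\pi_{A_0}-\pi_B$, which bounds $d_k$. \eop

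We now choose $n$ for large $k$; for the finitely many other $k$ we take $n=1$.
\begin{description}
\item[(i)] For $s<2$ take $n\asymp p^{(2-s)k}$. Then $H\le C(\rho_{k-1}+1)p^{(s-2)k}$. So $\rho_k$ is bounded and $d_k\le Cp^{(s-2)k}$.
\item[(ii)] For $s=2$ take $C_rk\le n<pC_rk$. Then $H\le\rho_{k-1}/k+Ck^{1/\mu-1}$, and so $\rho_k/(k+1)\le\rho_{k-1}/k+Ck^{1/\mu-2}$. Since $\mu<1$, summation gives $\rho_k\le Ck^{1/\mu}$. Hence $d_k\le Ck^{1/\mu-1}$.
\item[(iii)] For $s>2$ fix $n$ with $1+C_r/n<p^{(s-2)/\mu}$. Then $\rho_k$ and $d_k$ are at most $Cp^{(s-2)k/\mu}$.
\end{description}
In these three cases $p^kd_k\le C\tau_k$, where respectively
\[
\tau_k=p^{(s-1)k},\qquad\tau_k=k^{1/\mu-1}p^k,\qquad\tau_k=p^{(s-2+\mu)k/\mu}.
\]
Note that $F(\tau_k)\asymp p^{-k}$. Also $p^z\le\tau_{k+1}/\tau_k\le C$, with $z=\min\{s-1,1\}$. Choose $r>1/z$.

Let $L=L_{B_K}$, restricted to functions with zero sum. Let $Q_B$ be the orthogonal projection on ${\cal H}_B$, and let $Q_k$ be the sum of the $Q_B$ over the $k$-balls in $B_K$. Routing currents inside each $k$-ball separately shows that
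\[
Q_kL^{-1}Q_k\le\bigoplus_BQ_BL_B^{-1}Q_B .
\]
Moreover $Q_B=p^{k-1}\sum_A(\pi_A-\pi_B)(\pi_A-\pi_B)^{\sf T}$, where $A$ runs over the children of $B$. Thus $\|\Tr Q_BL_B^{-1}Q_B\|_r\le p^kd_k$, and
\[
\E\Tr(Q_kL^{-1}Q_k)^r\le Cp^{K-k}\tau_k^r .
\]
Apply the triangle inequality for the norm $X\mapsto(\E\Tr(X^{\sf T}X)^r)^{1/(2r)}$ to $L^{-1/2}=\sum_{k=1}^KL^{-1/2}Q_k$. We get
\[
(\E\Tr L^{-r})^{1/(2r)}\le C\tau_K^{1/2}\sum_{k=1}^Kp^{(K-k)(1-rz)/(2r)}\le C\tau_K^{1/2}.
\]
Finally use (\ref{trace}) and $e^{-x}\le r!\,x^{-r}$. For $\tau_K\le t<\tau_{K+1}$,
\[
\E P(t)\le p^{-K}\big(1+r!\,t^{-r}\E\Tr L^{-r}\big)\le Cp^{-K}\le CF(t).
\]
This is the first bound in (\ref{two}).

\subsection{The lower bound}

It is enough to consider small $u$. Choose $K\ge0$ with $p^{-K-1}<4uF(t)\le p^{-K}$. By (\ref{low}) and Markov's inequality,
\begin{equation}\label{markov}
\Pp\big(P(t)<\tfrac14p^{-K}\big)\le4\,\E h_K(1/t).
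\end{equation}
For $\mu=1$, Lemma~\ref{L1} bounds the right side by $Ct(K+1)p^{-\alpha K}\le Cu^\alpha(1+|\ln u|)$, as required.

Now let $\mu<1$, and put
\[
G(w)=\int_0^\infty e^{-wt}P(t)\,dt,\qquad D(t)=\E\,G(1/t)^{\mu-1}.
\]
Since $e^{-q_*t}\le P(t)\le1$, we have $t^{\mu-1}\le D(t)\le C$ for $t\ge1$. The function $D$ is nonincreasing.

We have two bounds on $\Gamma_K$. Adding rates lowers the resolvent as a quadratic form, so $\Gamma_K(w)\le\Gamma_M(w)$ for $M\ge K$. Letting $M\to\infty$ gives $\Gamma_K(w)\le1/G(w)$. The constant test function gives $\Gamma_K(w)\le wp^K$. Lemma~\ref{L1}, (\ref{trunc}) and (\ref{markov}) now yield, for every $K\ge0$,
\begin{equation}\label{key}
\Pp\big(P(t)<\tfrac14p^{-K}\big)\le Ct\,p^{-(s-1)K}\min\big\{D(t),\,(p^K/t)^{1-\mu}\big\}.
\end{equation}
For $s<2$, the first entry of the minimum gives the bound $Cu^{s-1}$. For $s>2$, the second gives $Cu^{s-2+\mu}$.

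For $s=2$ we must determine $D$ self-consistently. Varying $K$ in (\ref{key}) gives
\begin{equation}\label{weak}
\Pp(P(t)<v)\le Ct\,D(t)\,v\qquad(v>0,\ t\ge1).
\end{equation}
For $v>1/4$ this is trivial, because $tD(t)\ge1$. Put $D_j=D(2^j)$ and $S_k=\sum_{j=1}^k1/D_j$, with $S_0=0$. By (\ref{weak}), each event $\{2^jP(2^j)<v/D_j\}$ has probability at most $Cv$.

Give the index $j$ the weight $1/D_j$. If $\sum_{j\le k}2^jP(2^j)<vS_k/2$, then the indices at which these events occur carry more than half of the total weight $S_k$. By Markov's inequality this has probability at most $2Cv$. Monotonicity of $P$ gives
\[
G(2^{-k})\ge\frac1{2e}\sum_{j=1}^k2^jP(2^j),
\]
and therefore $\Pp(G(2^{-k})<vS_k)\le Cv$ for all $v>0$. Since $1-\mu<1$, integrating this tail gives $D_k\le CS_k^{\mu-1}$. By concavity,
\[
S_k^\mu-S_{k-1}^\mu\ge\mu S_k^{\mu-1}(S_k-S_{k-1})=\mu S_k^{\mu-1}/D_k\ge c .
\]
Hence $S_k\ge ck^{1/\mu}$ and $D(t)\le C(\ln t)^{1-1/\mu}$ for $t\ge2$. Substituting in (\ref{weak}) gives $\Pp(P(t)<uF(t))\le Cu$. This completes the proof of (\ref{two}).

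It remains to prove (\ref{nsa}). Let $\mu<1$ and $s>2$, and let $K$ be the largest integer with $p^{-K}>4UF(t)$. Then $K\to\infty$ with $t$, and $t\le C_U\tau_K$. Fix $\delta>0$ and put $y=\delta p^{-(s-2)K/\mu}$. Let $\Omega$ be the event that no pair joining $B_K$ to its complement has rate above $y$.

For large $K$, each such pair has rate above $y$ with probability at most $1/2$. These probabilities sum to at most $Cp^{(2-s)K}y^{-\mu}=C\delta^{-\mu}$. Hence
\[
\Pp(\Omega)\ge\exp(-C\delta^{-\mu}).
\]
Given $\Omega$, the mean rate of such a pair of level $j$ is at most $2\E\min\{q_j,y\}$. The conditional law is still invariant under translations by elements of $B_K$. Taking $g=0$ in (\ref{var}) and using (\ref{trunc}), we find
\[
\E[h_K(1/t)\,|\,\Omega]\le Ct\,p^{-(s-1)K}y^{1-\mu}=C\delta^{1-\mu}\,t/\tau_K .
\]
Choose $\delta$, depending on $U$ but not on $t$, so that this is at most $1/8$. By (\ref{low}), $P(t)>UF(t)$ then has probability at least $\Pp(\Omega)/2$. Theorem~\ref{T3} is proved. \eop

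\subsection{Temperature dependence of the exponent}

Let $\eta$ be exponential with mean $T_g$, and put $T_1=\Delta/\ln p$. Then $\mu=T/T_g$ and $s=(T+T_1)/T_g$. Theorems~\ref{T2} and \ref{T3} cover every temperature at which the walk with linear barriers exists. Almost surely $P(t)=t^{-\nu(T)+o(1)}$, where
\begin{equation}\label{nu}
\nu(T)=\begin{cases}
T/T_1,&T\ge T_g,\\[2pt]
T_g/(T+T_1-T_g),&T<T_g,\quad T_g<T+T_1\le2T_g,\\[2pt]
T/(2T+T_1-2T_g),&T<T_g,\quad T+T_1\ge2T_g .
\end{cases}
\end{equation}
For $p=2$ the first line is the exponent of \cite{OS,LT}.

\section{Concluding Remarks}

The ultrametric relaxation laws do not require the block structure of the Parisi matrix. Under (\ref{mom}), the walk with independent rates has the same return asymptotics as the walk with averaged rates. Below $T_g$ the averaged walk decays as $t^{-1/(s-1)}$, by (\ref{hom}) and (\ref{trunc}). Theorem~\ref{T3} shows that this order is correct for $s<2$, is off by a power of $\ln t$ for $s=2$, and has the wrong exponent for $s>2$.

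On the line $s=2$, Lemma~\ref{L3} bounds the resistance by a power of the logarithm of the volume. In critical long-range percolation on ${\bf Z}$ the resistance instead grows polynomially \cite{DFH}. The present model has a supply of weaker bonds, and more of them become useful as the resistance grows.

The proof of Theorem~\ref{T3} uses only $\epsilon_k\asymp p^{-(1+\alpha)k}$. It therefore also applies when the barrier is assigned to a single pair, $\epsilon_k=e^{-\Delta k/T}$. Then $s=T_1/T_g$ does not depend on $T$. If $T_g<T_1\le2T_g$, the exponent freezes at $T_g/(T_1-T_g)$ for all $T<T_g$.

Some questions remain open. Theorem~\ref{T3} gives orders of magnitude, not amplitudes or limit laws. Its logarithmic factors are identified in probability and in the mean, but not almost surely. For logarithmic barriers with exponential $\eta$, the walk (\ref{model}) does not exist below $T_g$, and we have not treated the single temperature $T=T_g$.

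\end{document}
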